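\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title[Cospherical tuples in the grid]{On the number of cospherical $(d+2)$-tuples in the grid $[n]^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P21, 11P55, 11D45, 52C10}
\keywords{lattice points, spheres, singular matrices, circle method, geometry of numbers}

\begin{abstract}
Let $S(n,d)$ denote the number of $(d+2)$-element subsets of $\{1,\dots,n\}^d$ which lie on a sphere. Ghosal, Goenka and Keevash showed that $S(n,d)\gg n^{d^2+d-2}$ and conjectured that this is close to the true order. For every $d\ge 11$ we prove that $S(n,d)\sim C_d\,n^{d^2+d-2}\log n$, with an explicit constant $C_d>0$. A lower bound of this order is proved for every $d\ge3$.
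\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{On lattice points lying on a common sphere}

Let $d\ge2$ be fixed and put $[n]=\{1,\dots,n\}$. Exactly one sphere passes through $d+1$ affinely independent points of $\R^d$. To measure how often such a sphere meets the grid again, define
$$S(n,d):=\#\{E\subset[n]^d:\ |E|=d+2,\ E\text{ lies on a sphere}\}.$$
The points are distinct, and hyperplanes are not regarded as spheres.

The case $d=2$ is well understood. Huxley and Konyagin \cite{HK} proved that circles through four integer points are rare among circles through three. Using their work, Ghosal, Goenka and Keevash \cite{GGK} obtained
$$S(n,2)=\gamma_0 n^5+O\big(n^{4+18/29+\eps}\big)\qquad(\gamma_0>0).$$
The main term comes from isosceles trapezia. The proof depends on factorization in $\Z[i]$.

For $d\ge3$, the function $S(n,d)$ arises in Thiele's problem of finding large subsets of $[n]^d$ with no $d+2$ points on a sphere or a hyperplane. For this problem see Suk and White \cite{SW} and Dong and Xu \cite{DX}. By incidence geometry, Ghosal, Goenka and Keevash \cite{GGK} proved
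\begin{equation}
n^{d^2+d-2}\ll S(n,d)\ll n^{d^2+2d-4+c/\log\log n}+n^{d^2+d}\log n\qquad(d\ge3).\tag{1.1}
\end{equation}
They conjectured that the true order of $S(n,d)$ is close to the lower bound. We know of no published improvement of (1.1). Here we find an asymptotic formula for $S(n,d)$ in every dimension $d\ge11$.

\subsection{Statements of results}

Let $\mathcal A(z,R)$ be the area of the part of the sphere $|x-z|=R$ inside $[0,1]^d$. For a primitive vector $\sigma=(b,q)\in\Z_p^d\times\Z_p$, let
$$\delta_p(\sigma):=\lim_{k\to\infty}p^{-k(d-1)}\#\{x\bmod p^k:\ q|x|^2+b\cdot x\equiv0\ (\mathrm{mod}\ p^k)\}.$$
Define
$$\mathfrak I_d:=\int_{\R^d}\int_0^\infty\frac{\mathcal A(z,R)^{d+2}}{R^{d+1}}\,dR\,dz,\qquad
\mathfrak S_d:=\prod_p\int_{\Z_p^{d+1}\setminus p\Z_p^{d+1}}\delta_p(\sigma)^{d+1}\,d\sigma .$$

{\bf Theorem 1.} {\it Suppose $d\ge11$. As $n\to\infty$, we have
$$S(n,d)=(C_d+o(1))\,n^{d^2+d-2}\log n,\qquad C_d=\frac{d\,\mathfrak S_d\,\mathfrak I_d}{2\,(d+2)!}>0.$$}

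This confirms the prediction of \cite{GGK} for $d\ge11$. The extra logarithm is necessary in the lower dimensions too.

{\bf Theorem 2.} {\it Suppose $d\ge3$. For large $n$ we have $S(n,d)\gg n^{d^2+d-2}\log n$.}

Theorem 1 gives a higher-dimensional analogue of the result of Huxley and Konyagin.

{\bf Corollary 1.} {\it Suppose $d\ge11$. Among the $d$-simplices with vertices in $[n]^d$, the proportion whose circumsphere contains a further point of $[n]^d$ is $O(n^{-2}\log n)$.}

{\bf Remark 1.} For $3\le d\le10$ we prove only the lower bound. The matching upper bound remains open in these dimensions.

{\bf Remark 2.} A cospherical tuple gives a singular square matrix. Its right kernel is the equation of the sphere, and its left kernel is the affine relation between the points. The product of the heights of these two kernels is $O(n^d)$. We count by spheres when their height is below $n^{d/2-2}$, and by relations when their height is below $n^{d/2+9/4}$. The two ranges overlap. Counting singular matrices by their kernels is the method of Katznelson \cite{Ka}. The additional difficulty here is that one column depends quadratically on the others.

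Section 2 collects the tools. Spheres of small height are treated in Section 3. Section 4 contains a mean value estimate, which is applied in Section 5 to relations of small height. Sections 6 and 7 complete the proofs.

{\bf Notation.} We put $N=d+1$, and assume $d\ge11$ except in the proof of Theorem 2. We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. For a bilinear form, $\|B\|$ is the Hilbert--Schmidt norm.

A lattice $L$ is a discrete subgroup of a Euclidean space. Its successive minima are $s_1\le s_2\le\cdots$, and $L(M):=\{y\in L:|y|\le M\}$. For $0\ne h\in\Z^N$ we put $L_h:=\{y\in\Z^N:h\cdot y=0\}$. A primitive sublattice of $\Z^N$ has the same determinant as its orthogonal lattice.

The number $\eps>0$ is arbitrarily small. Implied constants may depend on $d$, on $\eps$, and on any fixed exponents and test functions.

\section{Some preliminary lemmas}

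{\bf Lemma 2.1.} {\it Let $L$ be a lattice of rank $\nu$. Then $s_1\cdots s_\nu\asymp\det L$, and $L$ has a basis $\mathbf e_1,\dots,\mathbf e_\nu$ with $|\sum a_i\mathbf e_i|\asymp\sum|a_i|s_i$. For $M>0$,
$$|L(M)|\asymp\sum_{y\in L}e^{-\pi|y|^2/M^2}\asymp\prod_{i\le\nu}(1+M/s_i).$$
If $t\ge1$ and $L'$ is a subgroup of $L$, then
\begin{equation}
|L(tM)|\ll t^\nu|L(M)|,\qquad \frac{|L'(tM)|}{|L(tM)|}\ll\frac{|L'(M)|}{|L(M)|}.\tag{2.1}
\end{equation}}

\begin{proof}
Everything except the last inequality is standard reduction theory; see \cite{Ca}. A maximal $M/2$-separated subset of $L(tM)$ has $O(|L(tM)|/|L(M)|)$ elements. The balls of radius $M/2$ about them cover $L(tM)$, and each contains at most $|L'(M)|$ points of $L'$.
\end{proof}

{\bf Lemma 2.2.} {\it For $1\le j<k$, there are $O(D^k)$ primitive sublattices of $\Z^k$ of rank $j$ and determinant at most $D$.}

\begin{proof}
This is due to Schmidt \cite{Sc}.
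\end{proof}

{\bf Lemma 2.3.} {\it Suppose $H\ge1$ and $M>0$. Then
$$\sum_{0<|h|\le H}|L_h(M)|^7\ll H^N(1+M^d/H)^7 .$$
The number of $h$ in this sum with $s_d(L_h)>M$ is $O(H^{N+1}M^{-d})$.}

\begin{proof}
Let $\mathcal K_j$ be spanned by the first $j$ vectors of a basis of $L_h$ as in Lemma 2.1. Its determinant satisfies $D_j\ll H^{j/d}$, and $|L_h(M)|\ll1+\sum_{j\le d}M^j/D_j$. The lattice orthogonal to $\mathcal K_j$ has all its minima $\ll D_j\ll H$. So a given $\mathcal K_j$ arises from $O(H^{N-j}/D_j)$ vectors $h$. By Lemma 2.2, the $j$-th term contributes
$$\ll H^{N-j}M^{7j}(H^{j/d})^{N-8}=H^N(M^d/H)^{7j/d}.$$
If $s_d>M$, then $D_{d-1}\ll H/M$, and the same argument gives $O(H^2(H/M)^d)$ vectors $h$.
\end{proof}

Define
\begin{align*}
f_n(\alpha,\beta)&:=\frac1n\sum_{x\in\Z}e^{-\pi x^2/n^2}e(\alpha x^2+\beta x),\\
\vartheta_M(\beta)&:=\sum_{h\in\Z}e^{-\pi M^2(\beta-h)^2}=\frac1M\sum_{x\in\Z}e^{-\pi x^2/M^2}e(\beta x).
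\end{align*}
The letter $\tau$ always denotes a power of $2$ with $\tau\ge1$.

{\bf Lemma 2.4.} {\it Suppose $n\ge1$ and $\alpha\in\R$. There are integers $1\le r\le\tau\le6n$ with $\|r\alpha\|\le\tau/n^2$ such that
$$|f_n(\pm\alpha,\beta)|\le2\tau^{-1/2}\vartheta_{n/\tau}(r\beta)\qquad(\beta\in\R).$$
Consequently, for any choice of signs,
\begin{equation}
\prod_{i\le k}|f_n(\pm\alpha,\beta_i)|\ll\sum_{\tau\le6n}\tau^{-k/2}\sum_{r\le\tau}\vartheta_{n^2/\tau}(r\alpha)\prod_{i\le k}\vartheta_{n/\tau}(r\beta_i).\tag{2.2}
\end{equation}}

\begin{proof}
Write $\alpha=a/r+z$ with $(a,r)=1$, $r\le n$ and $|z|\le1/(rn)$. Put $\tau_0=r|1-2izn^2|\le3n$. Apply Poisson summation modulo $r$, and bound the complete Gauss sums by $\sqrt{2r}$. This gives $|f_n(\pm\alpha,\beta)|\le(2/\tau_0)^{1/2}\vartheta_{n/\tau_0}(r\beta)$. Choose $\tau_0\le\tau<2\tau_0$. For (2.2), note that $\vartheta_{n^2/\tau}(r\alpha)\ge e^{-\pi}$.
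\end{proof}

{\bf Lemma 2.5.} {\it There is a constant $C=C(d)$ with the following property. Let $W\in C_c^\infty(\R^N)$ be fixed and let $\delta>0$ be sufficiently small. Let $B$ be an integer-valued symmetric bilinear form on a lattice $L\subset\R^N$ of rank $d$ with $s_d\le\delta^Cn$. Suppose
$$\Big|\sum_{y\in L}W(y/n)e(\alpha B(y,y))\Big|\ge\delta n^d/\det L.$$
Then $\|r\alpha B-I\|\le\delta^{-C}n^{-2}$ for some integer $1\le r\le\delta^{-C}$ and some integer-valued symmetric form $I$ on $L$.}

\begin{proof}
Use the basis of Lemma 2.1 and put $n_i=n/s_i$. By partial summation, the unweighted sum over some box with sides $O(n_i)$ is $\gg\delta\prod n_i$. Weyl differencing gives $\gg\delta^2\prod n_i$ vectors $h$, with coordinates $O(n_i)$, such that $\|2\alpha B(h,\mathbf e_j)\|\ll\delta^{-2}/n_j$ for every $j$.

We use Vinogradov's lemma \cite[Lemma 3.2]{GT}. It states that if $\theta l$ lies in an interval of length $\kappa\le\eta/2$ modulo $1$ for at least $\eta T$ integers $1\le l\le T$, where $0<\eta<1/2$, then $\|r\theta\|\ll\kappa\eta^{-O(1)}/T$ for some $1\le r\ll\eta^{-O(1)}$. Apply it with all coordinates of $h$ except the $i$-th suitably fixed. Multiplying the resulting denominators, we obtain $r\ll\delta^{-O(1)}$ such that
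$$\|r\alpha B(\mathbf e_i,\mathbf e_j)\|\ll\delta^{-O(1)}s_is_j/n^2$$
for all $i,j$. The assertion now follows from Lemma 2.1.
\end{proof}

{\bf Lemma 2.6.} {\it Let $f$ be a quadratic polynomial in $k$ variables, with integer coefficients of size $m^{O(1)}$, whose quadratic part has rank at least $3$. Then $f$ has $O(m^{k-2+\eps})$ integer zeros of size $O(m)$.}

\begin{proof}
After a bounded unimodular substitution, the quadratic part is non-degenerate in the first two variables. Completing squares gives an equation $a_1l_1^2+a_2l_2^2=g(z_3,\dots,z_k)$, where $a_1a_2\ne0$ and $g$ is a non-zero polynomial. Each $(z_3,\dots,z_k)$ with $g\ne0$ gives $O(m^\eps)$ solutions, by the classical bound for binary forms \cite[Lemma 3.5]{VW}. There are $O(m^{k-3})$ choices with $g=0$, and each gives $O(m)$ solutions.
\end{proof}

For an $N\times d$ matrix $X$, denote the rows by $x_1,\dots,x_N$ and the columns by $y_1,\dots,y_d$. Let $\mathcal D$ be the closed set of real matrices which have rank less than $d$, or a zero row, or two equal rows. Let $\mathcal X$ be the set of integer matrices $X\notin\mathcal D$ for which $0,x_1,\dots,x_N$ lie on a sphere.

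For $X\in\mathcal X$, the square matrix $\widetilde X$ with rows $(x_j,|x_j|^2)$ has rank $d$. Its left kernel is spanned by a primitive vector $\pm\lambda\in\Z^N$. Its right kernel is spanned by a primitive vector $\sigma=(b,q)$ with $q\ge1$. Put $\sigma^*:=(b/n,q)$, and let $t(X)$ be the greatest common divisor of the $d\times d$ minors of $\widetilde X$.

{\bf Lemma 2.7.} {\it If $X\in\mathcal X$ has entries $O(n)$, then
$$\det(X^TX)^{1/2}\le t(X)\,|\lambda|\,|\sigma^*|\ll n^d.$$}

\begin{proof}
The adjugate of $\widetilde X$ is $\pm t(X)\sigma\lambda^T$. The entries $t(X)q\lambda_j$ are, up to sign, the maximal minors of $X$. They are $O(n^d)$, and their squares add up to $\det(X^TX)$. The entries $t(X)b_i\lambda_j$ are $O(n^{d+1})$.
\end{proof}

For a set $\mathcal Y$ of integer matrices, let $\mu_n[\mathcal Y]$ be the measure with mass $(n^{d^2-2}\log n)^{-1}$ at $X/n$ for each $X\in\mathcal Y$. Convergence of measures is against continuous functions of compact support, so only matrices with entries $O(n)$ matter. It suffices to test against products of smooth functions of the rows, or of the columns. If the limit vanishes on $\mathcal D$, then matrices in $\mathcal D$ may be discarded.

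\section{Spheres of small height}

For $0\ne\xi\in\R^N$ and $W\in C_c^\infty(\R^d)$, put
$$\nu_\xi(W):=\int_\R\int_{\R^d}W(x)\,e\big(\zeta\,\xi\cdot(x,|x|^2)\big)\,dx\,d\zeta .$$
The inner integral is $O((1+|\zeta\xi|)^{-d/2})$. Hence $\nu_\xi(W)$ is continuous and homogeneous of degree $-1$ in $\xi$. By Fourier inversion, $\nu_{(\beta,1)}$ is $|\beta|^{-1}$ times the area measure on the sphere $|x|^2+\beta\cdot x=0$. Define
$$\mu':=\mathfrak S_d\int_{\R^d}\nu_{(\beta,1)}^{\otimes N}\,d\beta .$$
This measure is locally finite and vanishes on $\mathcal D$.

{\bf Proposition 3.1.} {\it Fix $0<s<d/2-2$ and $\eta>0$. Let $\mathcal X'(s):=\{X\in\mathcal X:|\sigma^*|\le n^s\}$. Then
$$\mu_n[\mathcal X'(s)]\to s\mu',\qquad \mu_n[\{X\in\mathcal X'(s):t(X)>n^\eta\}]\to0 .$$}

In this section $P=n^\omega$, and $\omega,\rho\in(0,1)$ are so small that
$$s+2\omega\le d/2-2-\rho,\qquad P^d\le n^\eta,\qquad P^{3d}\le n.$$

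\subsection{An upper bound for one sphere}

Let $\sigma=(b,q)$ be primitive, with $q\ge1$ and $|\sigma^*|\le n^s$. The lattice
$$\Gamma:=\{(x,l/n):\ (x,l)\in\Z^d\times\Z,\ b\cdot x+ql=0\}$$
has rank $d$, determinant $|\sigma^*|$ and $s_1\ge1$. An integer point $x$ lies on the sphere $q|x|^2+b\cdot x=0$ exactly when $\Psi(x):=(x,|x|^2/n)\in\Gamma$. If $\sigma$ comes from a matrix in $\mathcal X$ with entries $O(n)$, then $s_d(\Gamma)\ll n$. We assume this bound.

For a subgroup $\Gamma'\subset\Gamma$ of finite index, put $\Gamma'_r=\{v\in\Gamma:rv\in\Gamma'\}$. Detect the condition $\Psi(x)\in\Gamma'$ by integrating over the annihilator in $(\R/\Z)^N$ of the corresponding subgroup of $\Z^N$. Then apply (2.2) and expand the theta functions in Fourier series. We get
\begin{equation}
\#\{x:|x|\ll n,\ \Psi(x)\in\Gamma'\}\ll n^{-2}\sum_{\tau\le6n}\tau^{d/2+1}\sum_{r\le\tau}|\Gamma'_r(n/\tau)|.\tag{3.1}
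\end{equation}

For $1\le a,\tau\ll n$ we have $1+\tau a/n\ll\tau^{\log a/\log n}$, since $u+v-1\le uv$ on $[0,1]^2$. So if $\Gamma''\subset\Gamma$ has $s_d\ll n$ and determinant at most $n^{s+2\omega}$, then
\begin{equation}
|\Gamma''(n/\tau)|\ll\frac{(n/\tau)^d}{\det\Gamma''}\prod_{i\le d}\Big(1+\frac{\tau s_i}n\Big)\ll\frac{n^d\,\tau^{-d/2-2-\rho}}{\det\Gamma''}.\tag{3.2}
\end{equation}

Put $U=n^{d-2}/|\sigma^*|$. When $\Gamma'=\Gamma$, each $\tau$ contributes $O(\tau^{-\rho}U)$ to (3.1). Thus the sphere has $O(U)$ integer points of size $O(n)$. There are $O(Q^Nn^d)$ vectors $\sigma$ with $|\sigma^*|\le Q$, and hence
\begin{equation}
\sum_{|\sigma^*|\le n^s}U^N\ll n^{d^2-2}\log n.\tag{3.3}
\end{equation}

Call $\sigma$ \emph{regular} if $s_d(\Gamma)\le n/P^3$. Suppose $\sigma$ is not regular and $|\sigma^*|\le Q\le n^s$. Then $s_1\ll y:=(QP^3/n)^{1/(d-1)}$, so $q\mid b\cdot x$ for some $x$ with $0<|x|\ll y$. The number of such $\sigma$, with or without the bound $s_d\ll n$, is
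\begin{equation}
\ll(Qn)^d\sum_{0<|x|\ll y}\sum_{q\le Q}\frac{\gcd(q,x)}q\ll n^\eps(Qn)^dy^d\ll Q^Nn^{d-1/2}.\tag{3.4}
\end{equation}
Their contribution is negligible. From now on $\sigma$ is regular.

\subsection{Proof of the first assertion of Proposition 3.1}

Let $W\in C_c^\infty(\R^d)$. The sum of $W(x/n)$ over the integer points of the sphere is $\int_0^1F(\theta)d\theta$, where
$$F(\theta)=\sum_{x\in\Z^d}W(x/n)e\big(\theta(q|x|^2+b\cdot x)\big).$$
Write $W(x)=e^{-\pi|x|^2}\int\psi(\xi)e(\xi\cdot x)d\xi$ with a Schwartz function $\psi$. Then
$$F(\theta)=n^d\int\psi(\xi)\prod_{i\le d}f_n(\theta q,\theta b_i+\xi_i/n)\,d\xi .$$
Attach $r$ and $\tau$ to $\theta q$ by Lemma 2.4. The shifts $\xi_i/n$ only insert factors of modulus one in the Fourier expansion leading to (3.1). So the $\theta$ with $\tau>P$ contribute $O(P^{-\rho}U)$.

Suppose $\tau\le P$. Then $\|r\theta q\|\le P/n^2$. Moreover, $F(\theta)$ is smaller than any power of $n$ unless $\|r\theta b_i\|\le P^2/n$ for all $i$. In that case let $h\in\Z^N$ be nearest to $r\theta\sigma$. For each vector $(x,l/n)$ of a reduced basis of $\Gamma$, the integer $h\cdot(x,l)$ is $O(1/P)$, and so it vanishes. Thus $h\in\Z\sigma$, and $\theta$ belongs to one of the disjoint arcs
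$$|\theta-a/r|\le\frac{P^3}{n^2|\sigma^*|},\qquad r\le P,\quad(a,r)=1 .$$

On these arcs, split $x$ into classes modulo $r$ and replace each sum by an integral. The error in $F$ is $O(P^4n^{d-1})$, which contributes $O(P^9U/n)$. The normalized complete sum modulo $r$ is $O(r^{-d/2})$; indeed, it vanishes unless $(q,r)=1$, because $\sigma$ is primitive. Completing the singular series and the singular integral gives
\begin{equation}
\int_0^1F(\theta)\,d\theta=n^{d-2}\mathfrak S(\sigma)\nu_{\sigma^*}(W)+O(P^{-\rho}U),\qquad\mathfrak S(\sigma)=\prod_p\delta_p(\sigma).\tag{3.5}
\end{equation}

On primitive vectors, $\mathfrak S$ is a uniform limit of periodic functions, and $\delta_p=1+O(p^{1-d/2})$ uniformly. So the product $\mathfrak S_d$ converges. It is the mean value over $\Z^N$ of $\mathfrak S(\sigma)^N$, extended by zero to imprimitive vectors.

Multiply (3.5) for $N$ test functions $W_1,\dots,W_N$ and sum over regular $\sigma$. By (3.3), (3.4) and Riemann summation in dyadic ranges of $|\sigma^*|$, the result is
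$$n^{d^2-2}\bigg(\mathfrak S_d\int_{\substack{1\le|\xi|\le n^s\\ \xi_N>0}}\prod_{j\le N}\nu_\xi(W_j)\,d\xi+o(\log n)\bigg).$$
Substitute $\xi=u(\beta,1)$. The integral over $u$ equals $s\log n$. Since $\mu'(\mathcal D)=0$, the first assertion follows.

\subsection{Proof of the second assertion of Proposition 3.1}

The number $t(X)$ is the index in $\Gamma$ of the group generated by $\Psi(x_1),\dots,\Psi(x_N)$. If $t(X)>P^d$, the quotient has exponent greater than $P$. So these vectors lie in a subgroup $\Gamma'$ with $\Gamma/\Gamma'$ cyclic of order $\ell$, where either $P<\ell\le P^2$ or $\ell>P$ is prime.

{\bf Case I:} $P<\ell\le P^2$. The group $\Gamma'_r$ has index $\ell/(\ell,r)$ and satisfies the conditions of (3.2). So (3.1) is $O(U\ell^{-1+\eps})$. There are at most $\ell^d/\varphi(\ell)$ choices of $\Gamma'$. The number of matrices is therefore
$$\ll U^N\sum_{\ell>P}\ell^{-2+\eps}\ll U^NP^{-1/2}.$$

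{\bf Case II:} $\ell>P$ is prime. For $r\le\tau\le P$ we have $\Gamma'_r=\Gamma'$. Counting along a basis vector of $\Gamma$ outside $\Gamma'$ gives $|\Gamma'(n/\tau)|\ll|\Gamma(n/\tau)|/P$. For $\tau>P$ we use $\Gamma'_r\subset\Gamma$. Hence (3.1) is $O(P^{-\rho}U)$, uniformly in $\Gamma'$.

We now argue as in Ekedahl's sieve \cite{Ek}. By symmetry, assume that the first $d$ rows are independent. The $N$ vectors $\Psi(x_j)$ have rank at most $N-2$ in $\Gamma/\ell\Gamma$. So there are two indices $j<j'$ at which the vector depends on its predecessors modulo $\ell$.

Since $j\le d$, the prime $\ell$ divides a non-zero integer of size $n^{O(1)}$ determined by $\sigma$ and the first $j$ rows. This leaves $O(1)$ choices of $\ell>P$. Given $\ell$ and the first $j'-1$ rows, $\Psi(x_{j'})$ lies in a fixed subgroup of index $\ell$. So there are $O(U^NP^{-\rho})$ matrices.

Summing the two cases by (3.3) proves the second assertion.

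\section{A mean value estimate}

For primitive $\lambda\in\Z^N$, consider the forms
$$B_\lambda(u,v):=\sum_{j\le N}\lambda_ju_jv_j,\qquad Q_\lambda(y):=B_\lambda(y,y),$$
always restricted to the hyperplane $\lambda^\perp$. Call $\lambda$ \emph{proper} if $B_\lambda\ne0$. Cauchy's interlacing theorem shows that
\begin{equation}
|\lambda_j|>\|B_\lambda\|\ \text{ for at most two indices }j.\tag{4.1}
\end{equation}
So an improper $\lambda$ has at most two non-zero coordinates. If there are two, $\lambda_j$ and $\lambda_l$, then $Q_\lambda$ takes the value $\lambda_j\lambda_l(\lambda_j+\lambda_l)$, which forces $\lambda_j=-\lambda_l$. An improper relation therefore means a zero row or two equal rows. Hence every $X\in\mathcal X$ has a proper $\lambda$.

Put $\mathcal L=L_\lambda^3$. Let $J_\lambda(m)$ be the number of pairs of triples $(u_1,u_2,u_3)$, $(v_1,v_2,v_3)$ in $\mathcal L(m)$ with $\sum_{i\le3}B_\lambda(u_i,v_i)=0$.

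{\bf Proposition 4.1.} {\it Let $\kappa_0=d/2+9/4$. For $1\le\Lambda\le m^{\kappa_0}$ we have
$$\sum_{\lambda\text{ proper},\ |\lambda|\le\Lambda}J_\lambda(m)\ll\Lambda^{d-6}m^{6d-2+\eps}.$$}

\subsection{A change of scale}

The next lemma is in the spirit of Davenport's shrinking lemma \cite{Da}.

{\bf Lemma 4.1.} {\it If $\lambda$ is proper and $m\le m'$, then
$$J_\lambda(m')\ll(m'/m)^{6d-2+\eps}J_\lambda(m).$$}

\begin{proof}
The radical $\mathcal R$ of our bilinear form on $\mathcal L$ has rank at most $3d-3$. Put $E(a)=|\mathcal R(a)||\mathcal L(a)|$. Then $E(m)\le J_\lambda(m)$, so (2.1) gives $E(a)\ll(a/m)^{6d-3}J_\lambda(m)$ for $a\ge m$.

If one triple is fixed outside $\mathcal R$, the other lies in a lattice of rank $3d-1$. Applying (2.1) to each triple in turn, we get
$$J_\lambda(ta)\le C_1t^{6d-2}J_\lambda(a)+C_1t^{6d-1}E(a)\qquad(t\ge1),$$
where $C_1=C_1(d)\ge1$. Fix $t\ge2$ with $t^\eps\ge C_1$, and iterate with $a=m,tm,t^2m,\dots$. The terms involving $E$ form a convergent geometric series, and the lemma follows.
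\end{proof}

\subsection{Proof of Proposition 4.1}

By Lemma 4.1 we may assume $\Lambda=m^{\kappa_0}$. Put $K=m^d/\Lambda$. Since $d\ge11$,
\begin{equation}
\Lambda\ge m^7,\qquad m^3\le K\le m^{d-6},\qquad \Lambda m^2\le\min\big(K^3,\,m^{2(d-6)}\big).\tag{4.2}
\end{equation}
The required bound is $m^\eps\mathcal T$, where $\mathcal T=\Lambda^NK^6/(\Lambda m^2)$.

Let $Y$ be the $N\times6$ matrix with columns $u_1,u_2,u_3,v_1,v_2,v_3$, and let $k$ be its rank. Let $w\in\Z^N$ be the vector of values of $G(z)=z_1z_4+z_2z_5+z_3z_6$ at the rows of $Y$. We have to count pairs $(Y,\lambda)$ such that $\lambda$ is orthogonal to $w$ and to the columns of $Y$. Write $H(Y)$ for the determinant of the lattice of integer vectors in the column space of $Y$.

We first prove
\begin{equation}
\sum_{\operatorname{rank}Y=k}H(Y)^{-1}\ll m^{kd+\eps}.\tag{4.3}
\end{equation}
We may suppose that $k\ge1$ and that the first seven rows form a matrix $Y_0$ of rank $k$. Comparing Pl\"ucker coordinates gives $H(Y)\ge H(Y_0)$. A primitive lattice in $\Z^7$ of rank $k$ and determinant $D\ll m^k$ arises from $O((m^k/D)^6)$ matrices $Y_0$. So Lemma 2.2 gives $\sum H(Y_0)^{-1}\ll m^{6k+\eps}$. Each of the other $d-6$ rows lies in the row space of $Y_0$ and has $O(m^k)$ choices. This proves (4.3).

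Since $H(Y)\ll m^k\le\Lambda$, there are $O(\Lambda^{N-k}/H(Y))$ vectors $\lambda$ orthogonal to the columns of $Y$.

{\bf Case I:} $k\le3$, or $w$ lies in the column space of $Y$.

For $k\le3$, (4.3) gives $O(m^\eps\Lambda^NK^3)$ pairs. Suppose $k\ge4$. Every row then satisfies an equation $G(z)=l(z)$, where $l$ is a linear form on the row space determined by $Y_0$. The restriction of $G$ to the row space has rank at least $2k-6$. So in the proof of (4.3), each of the last $d-6$ rows saves a factor $m$ if $k=4$. By Lemma 2.6 it saves $m^{2-\eps}$ if $k\ge5$. By (4.2), the total for this case is
$$\ll m^\eps\Lambda^N\big(K^3+K^4m^{6-d}+K^6m^{12-2d}\big)\ll m^\eps\mathcal T.$$

{\bf Case II:} $k\in\{4,5\}$, and $w$ is outside the column space.

Put $H'=H(Y,w)\ll m^7$. Each $Y$ admits $O(\Lambda^{N-k-1}/H')$ vectors $\lambda$. By (4.3), the matrices with $H'\ge H(Y)/m$ contribute $O(\Lambda^{N-k-1}m^{kd+1+\eps})$.

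Suppose $H'<H(Y)/m\ll m^{k-1}$. The lattice attached to $(Y,w)$ contains a vector at distance $H'/H(Y)<1$ from the column space of $Y$. Hence all its minima are $O(m)$, and it arises from $O((m^{k+1}/H')^6)$ matrices $Y$. By Lemma 2.2, these matrices contribute
$$\ll\Lambda^{N-k-1}m^{6(k+1)+(k-1)(d-6)}\le\Lambda^{N-k-1}m^{kd+1}.$$
The total for this case is $\ll\Lambda^{N-1}K^5m^{1+\eps}\le m^\eps\mathcal T$.

{\bf Case III:} $k=6$, and $w$ is outside the column space.

Now $\lambda$ lies in a lattice of rank $N-7$. By (2.1), the contribution is $O((\Lambda/m^2)^{N-7}T)$, where $T$ counts all pairs $(Y,\lambda)$ with $\lambda\in\Z^N$ and $|\lambda|\le m^2$. It remains to prove
\begin{equation}
T\ll m^{8N-22+\eps},\tag{4.4}
\end{equation}
since $(\Lambda/m^2)^{N-7}m^{8N-22}=\mathcal T$.

The substitution $(u_i,v_i)\mapsto(u_i+v_i,u_i-v_i)$ diagonalizes $G$. Orthogonality then gives
$$T\ll m^{6N}\int_{[0,1]^7}\Big(\sum_{|l|\le m^2}\prod_{i\le6}|f_m(\pm l\alpha,l\beta_i)|\Big)^Nd\alpha\,d\beta .$$
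Apply (2.2) to the terms with $l\ne0$, and group them by the value of $r|l|$, using the divisor bound. Expanding the $N$-th power, we obtain
$$m^{-6N}T\ll1+m^\eps\max_{\tau\le6m}\tau^{-3N}\sum_{h\in[1,\tau m^2]^N}p_h(m/\tau)^6\,p_h(m^2/\tau),$$
where
$$p_h(M)=\int_0^1\prod_{j\le N}\vartheta_M(h_j\beta)\,d\beta\ll M^{-N}|L_h(M)|.$$
By H\"older's inequality and Lemma 2.3, the expression under the maximum is
$$\ll\tau^{-3N}(\tau m^2)^N\big((\tau/m)^N+m^{-3}\big)^6\,m^{-4}\ll m^{2N-22}.$$
This proves (4.4), and hence Proposition 4.1.

\section{Relations of small height}

{\bf Proposition 5.1.} {\it Let $\mathcal X''(\kappa):=\{X\in\mathcal X:|\lambda|\le n^\kappa\}$. There is a locally finite measure $\mu''$ such that $\mu_n[\mathcal X''(\kappa)]\to\kappa\mu''$ for every fixed $0<\kappa<\kappa_0$.}

\subsection{The content and the size of $B_\lambda$}

For proper $\lambda$, write $B_\lambda=cB_0$, where $c$ is a positive integer and $B_0$ is a primitive integer-valued form on $L_\lambda$. Put
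$$Z=|\lambda|/\|B_\lambda\|\ge1,\qquad A=cZ=|\lambda|/\|B_0\|.$$

{\bf Lemma 5.1.} {\it We have $\sum_{|\lambda|\le\Lambda}(c^2+Z^3+A^{6/5})\ll\Lambda^N$, the sum being over proper $\lambda$.}

\begin{proof}
Since $s_d(L_\lambda)\ll\Lambda$, we always have $c,Z\ll\Lambda^3$. For $Z^3$, this disposes of the vectors with at most two non-zero coordinates. For the other vectors, (4.1) gives $Z\le\Lambda$, and shows that $O(\Lambda^Nz^{2-N})$ of them have $Z\ge z$.

For $c^2$, the trivial bound disposes of the vectors with at most six non-zero coordinates, because $N\ge12$. Let $p^a$ divide $c$. Take a basis of $\Z^N$ extending a basis of $L_\lambda$. In this basis the form $\operatorname{diag}(\lambda)$ has a zero $d\times d$ block modulo $p^a$. Its image modulo $p^a$ is therefore generated by two elements, so $p^a$ divides all but at most two of the $\lambda_j$. Hence a given $c$ arises from $O(\Lambda^Nc^{-5+\eps})$ vectors with at least seven non-zero coordinates.

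The bound for $A^{6/5}$ follows from H\"older's inequality.
\end{proof}

\subsection{Reduction to the major arcs}

The matrices with relation $\lambda$ are the solutions of
\begin{equation}
Q_\lambda(y_1)+\dots+Q_\lambda(y_d)=0,\qquad y_1,\dots,y_d\in L_\lambda.\tag{5.1}
\end{equation}
Define $\gamma>0$ by $m=n^{\kappa/\kappa_0}=n^{1-3\gamma}$, and put
$$M=n^{1-\gamma},\qquad P=n^{\gamma/6},\qquad\delta=P^{-1/C},\qquad V=n^d/|\lambda|,$$
where $C$ is the constant of Lemma 2.5. We treat dyadic ranges $\Lambda/2<|\lambda|\le\Lambda\le n^\kappa$. Proposition 4.1 applies to them at every scale at least $m$.

For $W_1,\dots,W_d\in C_c^\infty(\R^N)$, let
$$g_i(\alpha)=\sum_{y\in L_\lambda}W_i(y/n)e(\alpha B_0(y,y)).$$
The weighted number of solutions of (5.1) is $\int_0^1g_1\cdots g_d\,d\alpha$. A solution of rank $d$ forces $s_d(L_\lambda)\ll n$, and then $g_i\ll V$. The identity $Q_\lambda(y)-Q_\lambda(y')=B_\lambda(y+y',y-y')$ and Lemma 4.1 give
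\begin{equation}
\int_0^1|g_i|^6d\alpha\ll J_\lambda(n).\tag{5.2}
\end{equation}

{\it Lattices with $M<s_d\ll n$.} Here $|L_\lambda(n)|/|L_\lambda(m)|\ll(n/m)^d\,m/M$. Two applications of the second inequality in (2.1) give
$$J_\lambda(n)\ll(n/m)^{6d}(m/M)^6J_\lambda(m).$$
By (5.2) and Proposition 4.1, these $\lambda$ contribute $O(n^{d^2-2-6\gamma+\eps})$. From now on we assume $s_d\le M$.

{\it Small values.} For each $\lambda$, the set where $|g_1|\le\delta V$ contributes $O(\delta V^{d-6}J_\lambda(n))$. The sum over $\lambda$ is $O(\delta n^{d^2-2+\eps})$.

{\it Large values.} Let $\mathcal I$ be the lattice of integer-valued symmetric forms on $L_\lambda$. Its first minimum is at least $s_d^{-2}\ge M^{-2}$. Let $\mathcal I'$ be its projection orthogonal to $B_0$, and put
$$\mathcal B(t)=\{\alpha\in\R/\Z:\operatorname{dist}(\alpha B_0,\mathcal I)\le t\},\qquad t_0=\frac P{n^2},\quad t_1=\frac1{10M^2}.$$
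For $t\le t_1$, the balls of radius $t$ about the points of $\mathcal I$ are disjoint. Adding the lengths of their intersections with the line $\R B_0$, modulo $\Z B_0$, gives
\begin{equation}
\meas\mathcal B(t)\asymp t\,|\mathcal I'(t)|/\|B_0\|.\tag{5.3}
\end{equation}
By Lemma 2.5, if $|g_1(\alpha)|>\delta V$, then $r\alpha\in\mathcal B(t_0)$ for some $r\le P$.

Suppose first that $\mathcal I'(t_0)\ne\{0\}$. Lemma 2.1 and (5.3) then give
$$\meas\mathcal B(t_0)\ll(t_0/t_1)^2\meas\mathcal B(t_1).$$
For $\alpha\in\mathcal B(t_1)$, the sum of $e(\alpha B_0(y,y))$ over $L_\lambda(M)$ has real part at least $|L_\lambda(M)|/2\gg M^d/\Lambda$. As in (5.2), its sixth moment is $O(J_\lambda(M))$. So Proposition 4.1 gives
$$\sum_\lambda\meas\mathcal B(t_1)\ll\Lambda^dM^{-2+\eps}.$$
For these $\lambda$, the large values therefore contribute
$$\ll(n^d/\Lambda)^d\,P\,(t_0/t_1)^2\Lambda^dM^{-2+\eps}\ll n^{d^2-2-\gamma}.$$

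Suppose next that $\mathcal I'(t_0)=\{0\}$. The form $I$ in Lemma 2.5 is then an integer multiple of $B_0$. So every large value occurs on the union $\mathfrak M$ of the arcs
$$|\alpha-a/r|\le\frac P{n^2\|B_0\|},\qquad r\le P,\quad(a,r)=1 .$$
These arcs are disjoint, since $\|B_0\|\ge M^{-2}$.

Together, these estimates show that the integrals over the complement of $\mathfrak M$, summed over all proper $\lambda$ with $s_d\le M$, contribute $o(n^{d^2-2})$.

\subsection{Proof of Proposition 5.1}

On $\mathfrak M$, split $L_\lambda$ into classes modulo $rL_\lambda$ and replace each sum by an integral. The error in $g_i$ is $O(VP^2M/n)$. Since $B_0$ is primitive, squaring shows that the normalized complete sums are $O(r^{-1/2})$. By the second derivative test, the normalized integral at $\alpha=a/r+z$ is $O((1+n^2|z|\|B_0\|)^{-1/2})$. Completing the series and the integral, we obtain
\begin{equation}
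\int_{\mathfrak M}g_1\cdots g_d\,d\alpha=\frac{n^{d^2-2}}{|\lambda|^N}\Big(\mathfrak G(\lambda)\,\mathfrak J(\lambda/|\lambda|)+O(A/P)\Big),\tag{5.4}
\end{equation}
where
$$\mathfrak G(\lambda)=\sum_{\theta\in\Q/\Z}S_\lambda(\theta)^d,\qquad
\mathfrak J(\xi)=\int_\R\prod_{i\le d}\int_{\xi^\perp}W_i(y)e(\zeta Q_\xi(y))\,dy\,d\zeta .$$
Here $S_\lambda(\theta)$ is the mean value of $e(\theta Q_\lambda(y))$ on $L_\lambda$, and $Q_\xi(y)=\sum\xi_jy_j^2$. In (5.4) we have replaced $B_0$ by $B_\lambda$, which multiplies the series by $c$ and divides the integral by $c$.

Let $\mathfrak G_T$ be the part of $\mathfrak G$ in which $\theta$ has order at most $T$. On primitive vectors it is a periodic function of $\lambda$. Let $\mathfrak J_T$ be the part of $\mathfrak J$ with $|\zeta|\le T$. It is continuous on the unit sphere. The bounds above give
$$\mathfrak G,\mathfrak G_T\ll c,\quad\mathfrak G-\mathfrak G_T\ll c^2/T,\qquad\mathfrak J,\mathfrak J_T\ll Z,\quad\mathfrak J-\mathfrak J_T\ll Z^2/T.$$
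Hence
$$\mathfrak G\mathfrak J-\mathfrak G_T\mathfrak J_T\ll\min(A,A^2/T)\le A^{6/5}T^{-1/5}.$$

By Lemma 2.3, the vectors with $s_d>M$ form a proportion $O(n^\kappa M^{-d})=o(1)$ of each dyadic range. Let $\mathfrak g_T$ be the mean value of $\mathfrak G_T$, extended by zero to imprimitive vectors. By Lemma 5.1 and Riemann summation, the sum of (5.4) over our $\lambda$ is, for fixed $T$,
$$\kappa\,n^{d^2-2}\log n\,\Big(\mathfrak g_T\int_{|\xi|=1}\mathfrak J_T(\xi)\,d\xi+O(T^{-1/5})+o(1)\Big).$$
As $T\to\infty$, Lemma 5.1 shows that $\mathfrak g_T$ tends to a limit $\mathfrak g$. The bound (4.1) also holds for real vectors, so $Z^2$ is integrable on the unit sphere. Thus $\mathfrak J_T\to\mathfrak J$ in $L^1$.

For almost every $\xi$, the form $\mathcal F=\sum_iQ_\xi(y_i)$ is non-degenerate on $(\xi^\perp)^d$. By Fourier inversion, $\mathfrak J(\xi)$ is the integral of $\prod W_i(y_i)$ against the measure $\mu_\xi=dS/|\nabla\mathcal F|$ on the cone $\mathcal F=0$. This measure vanishes on $\mathcal D$, because the irreducible quadratic $\mathcal F$ divides neither the $d\times d$ determinant nor a non-zero linear form.

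Each matrix in $\mathcal X$ has been counted for both $\lambda$ and $-\lambda$. So Proposition 5.1 holds with
$$\mu''=\frac{\mathfrak g}2\int_{|\xi|=1}\mu_\xi\,d\xi .$$

\section{Proof of Theorem 1}

\subsection{Joining the two ranges}

Fix $\kappa$ with $d/2+2<\kappa<d/2+9/4$, and let $\eta>0$ be small. By Lemma 2.7, for large $n$ every $X\in\mathcal X$ with entries $O(n)$ lies in
$$\mathcal X''(\kappa)\cup\mathcal X'(d-\kappa+\eta).$$

On the other hand, suppose $X\in\mathcal X''(\kappa)\cap\mathcal X'(d-\kappa-2\eta)$. By Lemma 2.7, either $t(X)>n^\eta$ or $\det(X^TX)^{1/2}\le n^{d-\eta}$. Both sets are negligible by Proposition 3.1, the second because $\mu'(\mathcal D)=0$.

Apply Propositions 3.1 and 5.1 and let $\eta\to0$. We get
$$\mu_n[\mathcal X]\to\kappa\mu''+(d-\kappa)\mu'.$$
The left side does not depend on $\kappa$, which may vary in an interval. Therefore $\mu''=\mu'$, and
\begin{equation}
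\mu_n[\mathcal X]\to d\cdot\mu'.\tag{6.1}
\end{equation}

\subsection{The main term}

Let $S^*$ count the sets in $S(n,d)$ whose affine span is $\R^d$. Put
$$\Omega(X)=\meas\{x_0:\ x_0,\ x_0+x_1,\dots,x_0+x_N\in[0,1]^d\}.$$
This function is continuous and has compact support. For integer $X$, exactly $n^d\Omega(X/n)$ translates of $(0,x_1,\dots,x_N)$ lie in $[n]^d$. So (6.1) gives
$$(d+2)!\,S^*=\big(d\cdot\mu'(\Omega)+o(1)\big)\,n^{d^2+d-2}\log n .$$
In the definition of $\mu'$, substitute the centre $z=x_0-\beta/2$. Then use polar coordinates for $x_0$ about $z$. This gives
$$\mu'(\Omega)=2^d\mathfrak S_d\int_{\R^d}\int_{[0,1]^d}\Big(\frac{\mathcal A(z,|x_0-z|)}{2|x_0-z|}\Big)^{d+1}dx_0\,dz=\frac12\mathfrak S_d\mathfrak I_d .$$

\subsection{Sets of smaller dimension}

For $2\le j<d$, let $S_j$ be the number of cospherical $(j+2)$-element subsets of $[n]^d$ of affine dimension $j$. A cospherical set remains cospherical when we add a point outside its affine span. Adding $d-j$ such points shows that $S_jn^{d(d-j)}\ll S^*$.

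A $j$-flat contains at most $n^j$ grid points. So the sets of affine dimension $j$ contribute $O(S_jn^{j(d-j)})=O(S^*/n)$ to $S(n,d)$. This proves the asymptotic formula. The positivity of $C_d$ follows from Theorem 2.

\section{Proofs of Theorem 2 and the corollary}

\subsection{Proof of Theorem 2}

Let $d\ge3$ and $1\le q\le n^{1/2}$. There are $\gg(qn)^d$ vectors $b\in\Z^d$ with $|b_i|\le qn$ for which $(b,q)$ is primitive. Different pairs $(b,q)$ give different centres $-b/(2q)$.

The polynomial $q|x|^2+b\cdot x$ takes $O(qn^2)$ values on $[n]^d$. So at least half of the grid lies on level spheres each of which contains $R\gg n^{d-2}/q\ge n^{d-5/2}$ grid points.

By \cite[Section 3.1]{GGK}, every $(d-2)$-sphere contains $O(n^{d-3+\eps})$ grid points. Hence each of these level spheres contains $\gg R^{d+2}$ subsets of size $d+2$ which span $\R^d$ affinely. Such a subset determines its sphere. Therefore
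$$S(n,d)\gg\sum_{q\le n^{1/2}}(qn)^d\,n^d\Big(\frac{n^{d-2}}q\Big)^{d+1}\gg n^{d^2+d-2}\log n .$$

\subsection{Proof of Corollary 1}

There are $\gg n^{d^2+d}$ simplices with vertices in $[n]^d$. At most $(d+2)S(n,d)$ of them have a further grid point on their circumsphere. The corollary now follows from Theorem 1.

\begin{thebibliography}{99}

\bibitem{Ca} J. W. S. Cassels, An Introduction to the Geometry of Numbers, Springer, Berlin, 1959.

\bibitem{Da} H. Davenport, Analytic Methods for Diophantine Equations and Diophantine Inequalities, second edition, Cambridge University Press, 2005.

\bibitem{DX} Z. Dong and Z. Xu, Large grid subsets without many cospherical points, arXiv:2506.18113.

\bibitem{Ek} T. Ekedahl, An infinite version of the Chinese remainder theorem, Comment. Math. Univ. St. Paul. {\bf 40} (1991), 53--59.

\bibitem{GGK} A. Ghosal, R. Goenka and P. Keevash, On subsets of lattice cubes avoiding affine and spherical degeneracies, arXiv:2509.06935.

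\bibitem{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, Ann. of Math. (2) {\bf 175} (2012), 465--540.

\bibitem{HK} M. N. Huxley and S. V. Konyagin, Cyclic polygons of integer points, Acta Arith. {\bf 138} (2009), 109--136.

\bibitem{Ka} Y. R. Katznelson, Singular matrices and a uniform bound for congruence groups of $SL_n(\Z)$, Duke Math. J. {\bf 69} (1993), 121--136.

\bibitem{Sc} W. M. Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height, Duke Math. J. {\bf 35} (1968), 327--339.

\bibitem{SW} A. Suk and E. P. White, A note on the no-$(d+2)$-on-a-sphere problem, arXiv:2412.02866.

\bibitem{VW} R. C. Vaughan and T. D. Wooley, Further improvements in Waring's problem, Acta Math. {\bf 174} (1995), 147--240.

\end{thebibliography}
\end{document}
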